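\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Fib}{\mathsf F}
\newcommand{\Pell}{\mathsf P}

\title{Dependence on Depth of Hannan Consistent Selection for\\ Monte Carlo Tree Search in Simultaneous Move Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far from equilibrium Monte Carlo tree search can remain in a zero-sum simultaneous move game of depth $D$ when its selection function is $\epsilon$-Hannan consistent. Kova\v{r}\'ik and Lis\'y stated the bound $2D(D+1)\epsilon$ for their algorithm SM-MCTS-A and conjectured a bound linear in $D$. We show that a small change of the backup rule gives the bound $(4D-2)\epsilon$ under the same assumptions. This constant is tight, and backing up the exact subgame values would not improve it. Without the change, the conjecture is false: the worst case error of SM-MCTS-A is exponential in $D$, with a base between $1+\sqrt2$ and $(3+\sqrt5)/2$, and the stated quadratic bound holds only for $D\le3$. We also prove linear bounds for the unmodified algorithms in two cases: SM-MCTS-A with Exp3, and SM-MCTS with unbiased payoff observations, where the previous bound was exponential.
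\end{abstract}

\noindent\textbf{Keywords:} Nash Equilibrium, Simultaneous Moves, Monte Carlo Tree Search, Hannan Consistency, Lower Bounds

\section{Introduction}

Monte Carlo tree search (MCTS) learns to play a game from repeated simulations, which are steered by a bandit algorithm in each node. When the players move simultaneously, optimal play may be randomized, and no-regret algorithms are the natural selection functions. Those used in practice explore at a fixed rate, so their average regret is only guaranteed to fall to some $\epsilon>0$. They are $\epsilon$-Hannan consistent ($\epsilon$-HC). The basic question is how these local errors accumulate over the $D$ levels of the tree.

\citet{LKLB} analyzed a variant that propagates averages of averages, which we call SM-MCTS-M. They proved that it approaches a subgame perfect $2D^2\epsilon$-equilibrium. \citet{KL} introduced SM-MCTS-A, which averages the sampled payoffs only once. Their main result (Theorem~8) states the bound $2D(D+1)\epsilon$ for it. They also showed that the standard algorithm SM-MCTS can fail to converge, and bounded its error by $(12(2^D-1)-8D)\epsilon$ for selection functions with $\epsilon$-unbiased payoff observations ($\epsilon$-UPO). Their lower bounds are linear in $D$, and in their Section~5.1 they conjectured that both upper bounds can be made linear. We know of no later progress on this problem. Related work on Markov games \citep{Sayin,Wei} stabilizes learning by slowly changing value estimates, but it treats particular learners and not arbitrary $\epsilon$-HC ones.

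\subsection{Contributions}

We settle both parts of the conjecture and obtain a linear bound for all $\epsilon$-HC selection functions with guaranteed exploration.
\begin{enumerate}
\item We introduce a lazy backup rule, SM-MCTS-L, whose worst case error is exactly $(4D-2)\epsilon$. This equals the worst case error with exact subgame values (Theorems~\ref{thm:L} and~\ref{thm:lower}).
\item For SM-MCTS-A the conjecture is false, and so is the bound $2D(D+1)\epsilon$ for every $D\ge4$. We prove exponential upper and lower bounds, which coincide for $D\le3$ (Theorems~\ref{thm:A} and~\ref{thm:lower}). The same construction shows that $2D^2\epsilon$ is exactly tight for SM-MCTS-M.
\item For SM-MCTS-A with Exp3 and exploration $\gamma$, the worst case error is exactly $1-(1-\gamma)^D$, which is at most $D\gamma$ (Theorem~\ref{thm:exp3}).
\item For SM-MCTS with the $\epsilon$-UPO property the conjecture is true, with the bound $(4D-2)\epsilon$ (Theorem~\ref{thm:upo}).
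\end{enumerate}

\subsection{Article outline}

Section~\ref{sec:back} defines the games and the algorithms. Section~\ref{sec:conv} contains the upper bounds and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:concl} collects the results and the remaining questions. The longer proofs are in the appendix.

\section{Background}\label{sec:back}

We work in the setting analyzed by \citet{KL}. In particular, there are no chance nodes and the whole tree is built in advance.

\subsection{Simultaneous move games}

A game is a finite tree. In an inner node $h$, player 1 chooses a row $i$, player 2 simultaneously chooses a column $j$, and play moves to the child $h_{ij}$. Each leaf has a payoff in $[0,1]$, which player 1 maximizes and player 2 minimizes. The subgame rooted at $h$ has value $v^h$ and depth $d_h$, where leaves have depth $0$. The depth of the root is $D$.

For a profile $\sigma=(\sigma_1,\sigma_2)$ of behavioral strategies, let $u^h(\sigma)$ be the expected payoff in the subgame at $h$. The best response values $B^h=\max_\pi u^h(\pi,\sigma_2)$ and $W^h=\min_\pi u^h(\sigma_1,\pi)$ satisfy
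\begin{equation}\label{eq:br}
B^h=\max_i\sum_j\sigma_2^h(j)B^{h_{ij}},\qquad W^h=\min_j\sum_i\sigma_1^h(i)W^{h_{ij}}.
\end{equation}
We write $\err(\sigma)$ for the least $c$ such that $\sigma$ is a subgame perfect $c$-equilibrium:
\[
\err(\sigma)=\max_h\max\{B^h-u^h(\sigma),\,u^h(\sigma)-W^h\}\le\max_h\,(B^h-W^h).
\]

\subsection{Simultaneous move Monte Carlo tree search}

Each player runs an independent copy of a bandit algorithm in each inner node. An iteration follows their choices from the root to a leaf. Then each visited node sends a \emph{report} to its parent. A parent that receives $x$ rewards player 1 with $x$ and player 2 with $1-x$.

Time at a node is the number of visits to it, and we omit the superscript $h$ when the node is clear. At the $t$-th visit, $(i(t),j(t))$ is the joint action and the \emph{return} $s(t)$ is the payoff of the leaf reached. The report received is $x(t)$ and the report sent is $y(t)$. A bar denotes a running mean, for example $\bar x(t)=\frac1t\sum_{\tau\le t}x(\tau)$. Leaves report their payoffs. In inner nodes, the three known algorithms use
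\[
\text{SM-MCTS: } y=s,\qquad \text{SM-MCTS-A: } y=\bar s,\qquad \text{SM-MCTS-M: } y=\bar x .
\]
As a benchmark, we also consider the \emph{exact backup} $y=v^h$.

\begin{definition}[Lazy backup]
In SM-MCTS-L with parameter $\epsilon$, we put $y(1)=x(1)$ and let $y(t)$ be the point of $[\bar x(t)-\epsilon,\bar x(t)+\epsilon]$ nearest to $y(t-1)$.
\end{definition}

This is the play operator from the theory of hysteresis \citep{KP}, applied to $\bar x$. It needs one more number per node than SM-MCTS-M. The reports stay in $[0,1]$, because $y(t)$ lies between $y(t-1)$ and $\bar x(t)$.

The output after $T$ iterations is the profile $\hat\sigma(T)$ of empirical action frequencies in all nodes. Unless stated otherwise, $B^h$ and $W^h$ refer to this profile.

\subsection{Hannan consistent algorithms}

A bandit algorithm is \emph{$\epsilon$-HC} if, against every adaptive adversary, the upper limit of its average external regret is almost surely at most $\epsilon$. Such algorithms exist even for $\epsilon=0$ \citep[Chapter~6]{CBL}. Let $t_{ij}$ count the uses of $(i,j)$ up to time $t$. An algorithm has \emph{guaranteed exploration} if, when both players use it, all $t_{ij}$ tend to infinity almost surely.

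The reports of a child, indexed by its own time, depend only on the randomness in its subtree. We may therefore regard them as drawn in advance. The joint action $(i,j)$ would produce the report
\[
x_{ij}(t)=y^{h_{ij}}\big((t-1)_{ij}+1\big)
\]
at time $t$. Hence $\epsilon$-HC selection almost surely gives, in every inner node and for all $i$ and $j$,
\begin{equation}\label{eq:R}
\limsup_{t\to\infty}\frac1t\sum_{\tau\le t}\big(x_{ij(\tau)}(\tau)-x(\tau)\big)\le\epsilon,\qquad
\limsup_{t\to\infty}\frac1t\sum_{\tau\le t}\big(x(\tau)-x_{i(\tau)j}(\tau)\big)\le\epsilon .
\end{equation}

\section{Convergence of SM-MCTS and its variants}\label{sec:conv}

Except for the result on Exp3, the arguments in this section are deterministic. They apply to any run with bounded payoffs that satisfies \eqref{eq:R} and visits every inner node infinitely often. We start with a form of the lemma on repeated games with error of \citet{LKLB}.

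\begin{lemma}\label{lem:local}
Let $a=(a_{ij})$ be a matrix such that $\limsup_n|y^{h_{ij}}(n)-a_{ij}|\le c$ for all $i,j$. Then, in $h$,
\[
\max_i(a\hat\sigma_2)_i\le\bar x+c+\epsilon+o(1),\qquad \min_j(\hat\sigma_1a)_j\ge\bar x-c-\epsilon-o(1).
\]
In particular, $\limsup|\bar x-\operatorname{val}(a)|\le c+\epsilon$, where $\operatorname{val}(a)$ is the value of the matrix game $a$.
\end{lemma}

\begin{proof}
Replacing each $x_{ij(\tau)}(\tau)$ and $x_{i(\tau)j}(\tau)$ in \eqref{eq:R} by the corresponding entry of $a$ changes the averages by at most $c+o(1)$. The last claim follows from $\min_j(\hat\sigma_1a)_j\le\operatorname{val}(a)\le\max_i(a\hat\sigma_2)_i$.
\end{proof}

\subsection{Asymptotic convergence of SM-MCTS-L}

\begin{theorem}\label{thm:L}
Let SM-MCTS-L with parameter $\epsilon\ge0$ use an $\epsilon$-HC algorithm with guaranteed exploration in a game of depth $D$. Then, almost surely,
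\[
\limsup_{T\to\infty}\err(\hat\sigma(T))\le(4D-2)\epsilon .
\]
\end{theorem}

The mean $\bar x$ may oscillate forever. The lazy rule hides this oscillation from the parent.

\begin{lemma}\label{lem:lazy}
In SM-MCTS-L, the reports of every node $h$ converge to a limit $q^h$.
\end{lemma}

\begin{proof}
This is trivial for leaves. Suppose that it holds for the children of $h$. Lemma~\ref{lem:local} with $a=(q^{h_{ij}})$ and $c=0$ gives $\limsup\bar x-\liminf\bar x\le2\epsilon$.

Assume that $\liminf y<p<p'<\limsup y$. Then infinitely many upward steps of $y$ end above $p'$. After an upward step we have $y=\bar x-\epsilon$, so $\limsup\bar x\ge p'+\epsilon$. In the same way, $\liminf\bar x\le p-\epsilon$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
We compare the best response values with the node's own estimate instead of with $v^h$. The induction hypothesis for an inner node $h$ with $d_h=d$ is
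\begin{equation}\label{eq:IH}
B^h\le\bar x^h+(2d-1)\epsilon+o(1),\qquad W^h\ge\bar x^h-(2d-1)\epsilon-o(1).
\end{equation}
An inner child $c$ satisfies $|\bar x^c-y^c|\le\epsilon$. So \eqref{eq:IH} for $c$ and Lemma~\ref{lem:lazy} give $B^c\le q^c+(2d-2)\epsilon+o(1)$. This also holds for a leaf $c$, where $B^c=q^c$. By \eqref{eq:br} and Lemma~\ref{lem:local},
\[
B^h\le\max_i\sum_j\hat\sigma_2^h(j)q^{h_{ij}}+(2d-2)\epsilon+o(1)\le\bar x^h+(2d-1)\epsilon+o(1).
\]
The bound on $W^h$ is symmetric. Subtracting gives $B^h-W^h\le(4d-2)\epsilon+o(1)$.
\end{proof}

\subsection{Asymptotic convergence of SM-MCTS-A}

Let $\Fib_n$ be the Fibonacci numbers, with $\Fib_0=0$ and $\Fib_1=1$.

\begin{theorem}\label{thm:A}
Let SM-MCTS-A use an $\epsilon$-HC algorithm with guaranteed exploration in a game of depth $D$. Then, almost surely,
\[
\limsup_{T\to\infty}\err(\hat\sigma(T))\le2(\Fib_{2D}+\Fib_{2D-2})\epsilon .
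\]
\end{theorem}

For $\epsilon=0$, this confirms that SM-MCTS-A approaches the subgame perfect equilibria.

\begin{remark}
The induction of \citet[Section~3.1]{KL} bounds the error of $\bar x^h$, the mean of the reports that $h$ receives. It then uses this bound for the report that $h$ sends. The step is valid for SM-MCTS-M. In SM-MCTS-A, however, the report sent is $\bar s^h$, and Section~\ref{sec:lower} shows that the difference matters.
\end{remark}

For a nondecreasing sequence $1=f_0\le f_1\le\dots$, put
\[
E_d=2\sum_{k=0}^{d-1}f_k,\qquad \Gamma_D(f)=2f_{D-1}+2E_{D-1}.
\]
The next lemma sums the local errors, as in \citet{LKLB}.

\begin{lemma}\label{lem:sum}
If $\limsup|y^h-v^h|\le(f_{d_h}-1)\epsilon$ in every node, then $\limsup\err(\hat\sigma)\le\Gamma_D(f)\epsilon$.
\end{lemma}

\begin{proof}
Let $d_h=d$ and $a=(v^{h_{ij}})$. Put $\alpha^+=\max_i(a\hat\sigma_2)_i$ and $\alpha^-=\min_j(\hat\sigma_1a)_j$. Then $\alpha^-\le v^h\le\alpha^+$, and Lemma~\ref{lem:local} gives $\alpha^+-\alpha^-\le2f_{d-1}\epsilon+o(1)$. By \eqref{eq:br}, with $c$ ranging over the children,
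\[
B^h\le\alpha^++\max_c(B^c-v^c),\qquad W^h\ge\alpha^--\max_c(v^c-W^c).
\]
By induction, $B^h-v^h$ and $v^h-W^h$ are at most $E_d\epsilon+o(1)$. Subtracting the two displayed inequalities now gives $B^h-W^h\le\Gamma_d(f)\epsilon+o(1)$.
\end{proof}

For the exact backup we can take $f_d=1$, which gives $\Gamma_D=4D-2$. For SM-MCTS-M, Lemma~\ref{lem:local} allows $f_d=d+1$, which gives the known constant $\Gamma_D=2D^2$. For SM-MCTS-A we prove the following in Appendix~\ref{app:fib}.

\begin{proposition}\label{prop:fib}
In SM-MCTS-A, every node satisfies $\limsup|\bar s^h-v^h|\le(\Fib_{2d_h+1}-1)\epsilon$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Apply Lemma~\ref{lem:sum} with $f_d=\Fib_{2d+1}$. Then $E_d=2\Fib_{2d}$, and so $\Gamma_D=2\Fib_{2D-1}+4\Fib_{2D-2}=2(\Fib_{2D}+\Fib_{2D-2})$.
\end{proof}

\subsection{SM-MCTS-A with Exp3}

We use Exp3 \citep{Auer} in the same form as \citet{KL}. With $K$ actions and $\gamma\in(0,1)$, it keeps sums $G_i$, initially zero. It plays $i$ with probability $(1-\gamma)p_i+\gamma/K$, where the distribution $p$ is proportional to $\exp(\gamma G_i/K)$. It then divides the reward by this probability and adds the result to $G_i$.

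\begin{theorem}\label{thm:exp3}
SM-MCTS-A with Exp3 almost surely satisfies $\limsup_T\err(\hat\sigma(T))\le1-(1-\gamma)^D$. No smaller bound holds for all games of depth $D$.
\end{theorem}

Let $\Delta^\gamma$ be the set of distributions that give each of the $K$ available actions probability at least $\gamma/K$. In the \emph{restricted game}, both players must use such distributions in every node. Denote its subgame values by $v_\gamma^h$. The next lemma is proved in Appendix~\ref{app:exp3}.

\begin{lemma}\label{lem:exp3}
Almost surely, $\bar s^h\to v^h_\gamma$ in every node, and every limit point of $\hat\sigma(T)$ is a subgame perfect equilibrium of the restricted game.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exp3}]
Let $\sigma$ be a limit point, so that $u^h(\sigma)=v_\gamma^h$. Take a best response to $\sigma_2$, with payoff $B^h$. Replace each of its moves, with probability $\gamma$, by a uniformly random move. The resulting strategy is allowed in the restricted game and earns at least $(1-\gamma)^DB^h$. Hence $v_\gamma^h\ge(1-\gamma)^DB^h$, and $B^h-u^h(\sigma)\le1-(1-\gamma)^D$. The argument for player 2 is symmetric, and $\err$ is continuous.

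For tightness, let player 2 have no choices, and let player 1 make $D$ successive choices among $K$ actions. One action continues, and the others end the game with payoff $0$. Continuing $D$ times pays $1$. By Lemma~\ref{lem:exp3}, the error tends to $1-(1-\gamma+\gamma/K)^D$, and $K$ is arbitrary.
\end{proof}

\subsection{Asymptotic convergence of SM-MCTS}

Let $\tilde s_{ij}(n)$ be the weighted mean of the first $n$ returns of $h_{ij}$, where the weight of the $m$-th return is the number of times $\tau$ with $j(\tau)=j$ and $(\tau-1)_{ij}=m-1$. The $\epsilon$-UPO property of \citet{KL} requires that, in every game and almost surely,
\[
\limsup_{n\to\infty}|\tilde s_{ij}(n)-\bar s^{h_{ij}}(n)|\le\epsilon\quad\text{for all }h,i,j.
\]
Exchanging the players gives the same property for the weights of player 2.

\begin{theorem}\label{thm:upo}
Let SM-MCTS use an $\epsilon$-HC and $\epsilon$-UPO algorithm with guaranteed exploration. Then $\limsup_T\err(\hat\sigma(T))\le(4D-2)\epsilon$ almost surely.
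\end{theorem}

\begin{proof}
Here $\bar x=\bar s$, and we again prove \eqref{eq:IH}. Let $z_{ij}$ be the mean of $x_{ij}(\tau)$ over the times $\tau\le t$ with $j(\tau)=j$. It is obtained from $\tilde s_{ij}(t_{ij}+1)$ by reducing the last weight, so it lies between $\tilde s_{ij}(t_{ij})$ and $\tilde s_{ij}(t_{ij}+1)$. Therefore $\bar s^{h_{ij}}(t_{ij})\le z_{ij}+\epsilon+o(1)$.

For an inner child, the induction hypothesis now gives $B^{h_{ij}}\le z_{ij}+(2d-2)\epsilon+o(1)$. This also holds for a leaf, where $B^{h_{ij}}=z_{ij}$. By \eqref{eq:R}, we have $\sum_j\hat\sigma_2(j)z_{ij}\le\bar x+\epsilon+o(1)$ for every $i$. Together with \eqref{eq:br}, this proves the first half of \eqref{eq:IH}. The second half is symmetric.
\end{proof}

\section{Counterexample and lower bounds}\label{sec:lower}

Let $\Pell_n$ be the Pell numbers: $\Pell_0=0$, $\Pell_1=1$ and $\Pell_{n+1}=2\Pell_n+\Pell_{n-1}$.

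\begin{theorem}\label{thm:lower}
Let $D\ge1$ and
\[
C=\begin{cases}
4D-2&\text{for SM-MCTS-L and for the exact backup,}\\
2D^2&\text{for SM-MCTS-M,}\\
2\Pell_{D+1}-2&\text{for SM-MCTS-A.}
\end{cases}
\]
For all $\eta,\delta>0$ and every sufficiently small $\epsilon>0$, there are a game of depth $D$ and an $\epsilon$-HC algorithm with guaranteed exploration such that, with probability at least $1-\delta$,
\[
\limsup_{T\to\infty}\err(\hat\sigma(T))\ge(C-\eta)\epsilon .
\]
\end{theorem}

The first two constants match the upper bounds. For SM-MCTS-A, the constants compare as follows.
\[
\begin{array}{l|rrrrrr}
D&1&2&3&4&5&6\\\hline
\text{lower bound (Theorem~\ref{thm:lower})}&2&8&22&56&138&336\\
\text{upper bound (Theorem~\ref{thm:A})}&2&8&22&58&152&398\\
2D(D+1)&4&12&24&40&60&84
\end{array}
\]
The lower bound more than doubles at each step. Thus the bound $2D(D+1)\epsilon$ is valid for SM-MCTS-A if and only if $D\le3$.

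\subsection{Reduction to scripted play}

For the construction, we allow arbitrary real payoffs and normalize $\epsilon=1$.

\begin{definition}
A \emph{script} assigns an infinite sequence of joint actions to each inner node. Every joint action that leads to an inner node must have positive lower density in this sequence.

A \emph{variant} of the script arises in two steps. First, we may add dummy rows and columns, which lead to leaves. A dummy row pays the least payoff of the subgame, and a dummy column pays the greatest one against all original rows. Second, we may change each sequence on a set of times of density zero.

A script is \emph{admissible} if every variant satisfies \eqref{eq:R}, with $\epsilon=1$, in every inner node.
\end{definition}

The next lemma, proved in Appendix~\ref{app:real}, turns a script into an algorithm. The algorithm follows the script, makes random checks, and falls back on a safe algorithm if necessary. This idea, and that of recognizing a node by its number of actions, come from the counterexample for SM-MCTS in \citet[Section~5.2]{KL}.

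\begin{lemma}\label{lem:real}
\begin{enumerate}
\item[(i)] For SM-MCTS-A and SM-MCTS-M, a script is admissible as soon as it satisfies \eqref{eq:R} itself.
\item[(ii)] Suppose that a game with payoffs in $[-M,M]$ has an admissible script for which $\limsup\err(\hat\sigma)\ge c$. Let $0<\epsilon\le1/(2M)$ and $\delta>0$. Then there are a game of the same depth with payoffs in $[0,1]$ and an $\epsilon$-HC algorithm with guaranteed exploration such that $\limsup\err(\hat\sigma)\ge c\epsilon$ with probability at least $1-\delta$.
\end{enumerate}
\end{lemma}

\subsection{Games with misleading reports}\label{sec:set}

In the three cases of Theorem~\ref{thm:lower}, put $f_d=1$, $f_d=d+1$ and $f_d=\Pell_{d+1}$, respectively. In the last case, $f_{-1}=0$. Let $e_d=f_d-1$, and define $E_d$ as before. In each case $C=\Gamma_D(f)$. For SM-MCTS-A this follows from $2\sum_{k\le n}\Pell_k=\Pell_{n+1}+\Pell_n-1$.

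A property of times holds \emph{regularly} if there is a $\Lambda\ge2$ such that, for all large $n$, it holds at some time in $[n,\Lambda n]$. Let $u(n)$ be the expected payoff of the empirical frequencies after $n$ visits to the root.

\begin{lemma}\label{lem:gadget}
For every $d\ge0$ and $\eta>0$, there is a game $H$ of depth $d$ and value $0$ with an admissible script such that, for either sign, each of the following holds regularly at the root. Here $\approx$ means equality up to $\eta$.
\begin{enumerate}
\item[$(a_\pm)$] $y(n)\approx\pm e_d$.
\item[$(b_\pm)$] $u(n)\approx\pm E_d$.
\item[$(c_\pm)$] (Only for SM-MCTS-A.) We have $y(n)\approx\pm f_{d-1}$ and $\bar y(n)\approx\pm f_{d-1}$, and $y(n')\approx\mp e_d$ for some $n'\in[n,(1+\eta)n]$.
\end{enumerate}
For SM-MCTS-L and the exact backup, every variant satisfies $|y(n)|\le\eta$ for all large $n$.
\end{lemma}

The proof is in Appendix~\ref{app:gadget}. Property $(c_+)$ causes the exponential growth. It describes a child that has looked good for a long time and whose mean return then drops suddenly. The drop hardly affects the regrets in the parent, but it passes in full to the parent's mean return.

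\paragraph{Setting an entry.}
A rarely visited child can be moved to any of these states at negligible cost. Let $H+c$ denote a copy of $H$ with $c$ added to all payoffs. Copies always follow the script of $H$, and their properties are understood up to this shift.

Consider a root that has such copies among the entries of its matrix. Its script first plays a leaf for a long time and then runs in cycles. Each cycle multiplies the time by at least $2\Lambda^2$ and by at most a constant. Fix a small $\theta>0$. In the cycle that starts at time $T$, to \emph{set} an entry to a property means to play it until it has at least $\theta T$ visits and the property holds.

Suppose that an entry is set once or twice per cycle and is never played otherwise. By induction, it has at most $\theta T$ visits at the start of the cycle and between $\theta T$ and $2\Lambda^2\theta T$ visits at its end. So it has positive lower density. For small $\theta$, the steps spent on setting form an arbitrarily small fraction of the time, at all times. Between settings the entry keeps its state, and its next report differs from its last one by $o(1)$.

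\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho\in(0,1)$ and $\kappa>0$, and put $f=e_{D-1}+\rho$. Take $H$ from Lemma~\ref{lem:gadget} with depth $D-1$ and precision $\kappa$. The root has $N+1$ rows and $N$ columns. In the first $N$ rows, the diagonal entries are leaves with payoff $0$ and the other entries are copies of $H-f$. The last row consists of copies of $H+f$. The cycle that starts at time $T$ has three steps.
\begin{enumerate}
\item Set the copies of $H-f$ to $(a_+)$ and the copies of $H+f$ to $(a_-)$.
\item Play the diagonal entries in rotation until time $LT$.
\item Set the copies of $H-f$ to $(b_-)$ and the copies of $H+f$ to $(b_+)$.
\end{enumerate}
Given $H$, choose $N$ and $L$ large and then $\theta$ small. In step 2, the reports received are $0$, and every entry would report a number of absolute value at most $\rho+\kappa+o(1)$. Hence both average regrets are eventually at most $\rho+O(\kappa)$, which is less than $1$ for small $\kappa$. The script is admissible by Lemma~\ref{lem:real}(i), or by the last sentence of Lemma~\ref{lem:gadget}.

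At the end of a cycle, both empirical strategies at the root are nearly uniform on the first $N$ actions. Their product puts nearly all its weight on the copies of $H-f$, so $u=-f-E_{D-1}+O(\kappa)$. By switching to the last row, player 1 obtains $f+E_{D-1}+O(\kappa)$. The gain is $\Gamma_D(f_0,f_1,\dots)-2(1-\rho)+O(\kappa)$. We take $\rho$ close to $1$, then $\kappa$ small, and apply Lemma~\ref{lem:real}(ii).
\end{proof}

\section{Conclusion}\label{sec:concl}

The backup rule decides whether the errors of $\epsilon$-HC selection accumulate linearly, quadratically or exponentially. Table~\ref{tab:sum} lists the results. The lazy rule gives a linear bound with no assumption on the selection function beyond $\epsilon$-Hannan consistency and guaranteed exploration.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c|c}
&Previously stated&Upper bound&Lower bound\\\hline
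SM-MCTS-L&--&$(4D-2)\epsilon$&$(4D-2)\epsilon$\\
SM-MCTS-M&$2D^2\epsilon$&$2D^2\epsilon$&$2D^2\epsilon$\\
SM-MCTS-A&$2D(D+1)\epsilon$&$2(\Fib_{2D}+\Fib_{2D-2})\epsilon$&$(2\Pell_{D+1}-2)\epsilon$\\
SM-MCTS-A, Exp3&$O(D^2\gamma)$&$1-(1-\gamma)^D$&$1-(1-\gamma)^D$\\
SM-MCTS, $\epsilon$-UPO&$(12(2^D-1)-8D)\epsilon$&$(4D-2)\epsilon$&--
\end{tabular}
\caption{Worst case eventual error of the empirical frequencies.}\label{tab:sum}
\end{table}

Several questions remain. We have not determined the exact constant for SM-MCTS-A when $D\ge4$. Our bounds grow with bases $1+\sqrt2\approx2.414$ and $(3+\sqrt5)/2\approx2.618$. The counterexamples use many actions and artificial selection functions, and we do not know whether regret matching satisfies an analogue of Theorem~\ref{thm:exp3}. Whether Exp3 and regret matching have the UPO property is still open. Finally, all our bounds are asymptotic, and the lazy rule needs to know a valid $\epsilon$.

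\appendix
\section{Proofs}

\subsection{Proof related to the convergence of SM-MCTS-A}\label{app:fib}

For a finite sequence $w$, extended by zeros, define
\begin{gather*}
(Uw)(m)=w(m)-\sum_{n\ge m}\frac{w(n)}n,\\
V(w)=\sum_nn\,|w(n)-w(n+1)|,\qquad V_0(w)=\sum_n|w(n)-w(n+1)|.
\end{gather*}
Part (i) of the next lemma is a classical property of the Ces\`aro operator \citep{BHS}.

\begin{lemma}\label{lem:U}
Let $w$ have length at most $t$, and let it be partitioned into subsequences $w_c$. Then:
\begin{enumerate}
\item[(i)] $\|Uw\|_2\le\|w\|_2$;
\item[(ii)] $V(Uw)\le V(w)+\|w\|_1$ and $V_0(Uw)\le(2+\log t)V_0(w)$;
\item[(iii)] $\sum_cV(w_c)\le V(w)$, and $V_0(w_c)\le V_0(w)$ for each $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A_m=\sum_{n\ge m}w(n)/n$. Then $2w(m)A_m=2m(A_m-A_{m+1})A_m\ge m(A_m^2-A_{m+1}^2)$. Summing gives $2\langle w,A\rangle\ge\|A\|_2^2$, which is the claim because $Uw=w-A$.

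(ii) Use $(Uw)(m)-(Uw)(m+1)=w(m)-w(m+1)-w(m)/m$ and $|w(m)|\le V_0(w)$.

(iii) Let $n_c(\tau)$ count the positions up to $\tau$ that belong to $w_c$. Then $w_c(n)-w_c(n+1)$ is the sum of $w(\tau)-w(\tau+1)$ over all $\tau$ with $n_c(\tau)=n$. This proves the second claim and gives $V(w_c)\le\sum_\tau n_c(\tau)|w(\tau)-w(\tau+1)|$. Now use $\sum_cn_c(\tau)\le\tau$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fib}]
We use induction on $d=d_h$. The case $d=0$ is trivial. For a node $g$, put $\xi^g(\tau)=s^g(\tau)-v^g$, which vanishes for leaves. For an inner node, put $\zeta^g(\tau)=x^g(\tau)-v^g$.

Fix $\eta>0$. By the induction hypothesis and Lemma~\ref{lem:local}, there is a constant $c_0$, depending on the run, such that every inner node $g$ at distance $k\in\{0,\dots,d-1\}$ below $h$ satisfies
\begin{equation}\label{eq:zeta}
\Big|\sum_{\tau\le n}\zeta^g(\tau)\Big|\le(\Fib_{2(d-k)-1}\,\epsilon+\eta)\,n+c_0\qquad\text{for all }n.
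\end{equation}
If the $\tau$-th visit to $g$ is the $n$-th visit to its child $c$, then $s^g(\tau)=s^c(n)$ and $x^g(\tau)=\bar s^c(n)$. Thus
\[
\xi^g(\tau)=\zeta^g(\tau)+\xi^c(n)-\frac1n\sum_{m\le n}\xi^c(m).
\]
For weights $w$ on the visits to $g$, let $w_c$ be the subsequence on the visits that continue to $c$. Multiplying by $w(\tau)$ and summing gives
\[
\langle w,\xi^g\rangle=\langle w,\zeta^g\rangle+\sum_c\langle Uw_c,\xi^c\rangle .
\]
Start with $w^h=(1,\dots,1)$ of length $t$, and put $w^c=U((w^g)_c)$ for each child $c$ of $g$. Iterating the last identity gives
\begin{equation}\label{eq:expand}
t\,(\bar s^h(t)-v^h)=\sum_g\langle w^g,\zeta^g\rangle,
\end{equation}
where $g$ ranges over the inner nodes of the subgame.

The sequences $w^g$ at distance $k$ have total length at most $t$. By Lemma~\ref{lem:U}(i), their squared $\ell^2$ norms also sum to at most $t$. By the Cauchy--Schwarz inequality, so do their $\ell^1$ norms. Parts (ii) and (iii) now show, by induction on $k$, that the numbers $V(w^g)$ at distance $k$ sum to at most $(k+1)t$, and that $V_0(w^g)\le(2+\log t)^k$.

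Summation by parts in \eqref{eq:expand}, together with \eqref{eq:zeta}, gives
\[
|\bar s^h(t)-v^h|\le\sum_{k=0}^{d-1}(k+1)(\Fib_{2(d-k)-1}\,\epsilon+\eta)+o(1).
\]
Finally, $\sum_{k<d}(k+1)\Fib_{2(d-k)-1}=\sum_{m=1}^d\Fib_{2m}=\Fib_{2d+1}-1$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof related to Exp3}\label{app:exp3}

We use the convergence of weakened fictitious play \citep{vdG,LC} in the following form. In a zero-sum matrix game, suppose that each player's mixed action in round $t+1$ is an $o(1)$-best response to the mean of the opponent's first $t$ mixed actions. Then the pair of means approaches the set of equilibria. The analogy between fictitious play and learning with a constant step also appears, for gradient descent, in \citet{Laz}.

\begin{proof}[Proof of Lemma~\ref{lem:exp3}]
Exp3 has guaranteed exploration. Assume by induction that the reports of each child $h_{ij}$ converge to $a_{ij}=v_\gamma^{h_{ij}}$. Let $\sigma_1(t)$ and $\sigma_2(t)$ be the mixed actions used in $h$. Let $\hat x(t)$ be the increment of player 1's vector $G$ at time $t$. Its entries are at most $K/\gamma$, and the conditional mean of $\hat x_i(t)$ is $\sum_j\sigma_2(t)(j)x_{ij}(t)$. The strong law for martingales gives, almost surely,
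\[
G(t)/t-a\bar\sigma_2(t)\to0,\qquad \hat\sigma^h(t)-\bar\sigma(t)\to0.
\]
Exponential weights satisfy $p(t+1)\cdot G(t)\ge\max_iG_i(t)-(K/\gamma)\log K$. So $\sigma_1(t+1)$ is an $o(1)$-best response to $\bar\sigma_2(t)$ within $\Delta^\gamma$, and the same holds for player 2. We apply the cited result to the matrix game whose pure actions are the vertices of the two sets $\Delta^\gamma$. It shows that $\hat\sigma^h$ approaches the equilibria of $a$ restricted to these sets. The value of this restricted matrix game is $v_\gamma^h$.

It remains to prove that the reports of $h$ converge. With $\lambda=\gamma/K$, Jensen's inequality gives
\[
\sum_{\tau\le t}p(\tau)\cdot\hat x(\tau)\le\frac1\lambda\sum_{\tau\le t}\log\sum_ip_i(\tau)e^{\lambda\hat x_i(\tau)}=\frac1\lambda\log\Big(\frac1K\sum_ie^{\lambda G_i(t)}\Big)\le\max_iG_i(t).
\]
Since $x(\tau)=\sigma_1(\tau)\cdot\hat x(\tau)$, it follows that
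\[
\bar x(t)\le\max_{\pi\in\Delta^\gamma}\pi\cdot G(t)/t=v_\gamma^h+o(1).
\]
The same argument for player 2 gives the reverse inequality. Finally,
\[
\bar s^h(t)-\bar x^h(t)=\sum_{i,j}\frac{t_{ij}}t\big(y^{h_{ij}}(t_{ij})-\bar y^{h_{ij}}(t_{ij})\big)\to0,
\]
so $\bar s^h\to v^h_\gamma$. This completes the induction. A profile that is an equilibrium of the restricted matrix game in every node is subgame perfect in the restricted game.
\end{proof}

\subsection{Proof related to scripted play}\label{app:real}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Consider a variant. After $t$ visits to a node, the number of visits to each child differs from that in the script by $o(t)$. For an inner child, positive lower density makes this a factor of $1+o(1)$. Induction from the root shows that $\hat\sigma(T)$ changes by $o(1)$. Hence $\limsup\err(\hat\sigma)$ does not decrease.

(i) We show by induction from the leaves that the reports $y(t)$ change by $o(1)$. The reports of a child are running means of bounded numbers. Multiplying its time by $1+o(1)$ therefore changes them by $o(1)$. With the induction hypothesis, this shows that $x_{ij}(t)$ changes by $o(1)$ for all original actions. So do $\bar x(t)$ and the averages in \eqref{eq:R}. For SM-MCTS-A, so does $\bar s(t)=\sum_{i,j}(t_{ij}/t)\,y^{h_{ij}}(t_{ij})$. The cumulative regret against a dummy action is at most $o(t)$.

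(ii) Replace each payoff $z$ by $\frac12+\epsilon z$. Add dummy actions so that no two pairs of a node and a player have the same number of actions. The number $K$ of actions then identifies one player's part of the script in one node.

The algorithm works as follows. In round $t$, with probability $t^{-1/3}$, it makes a \emph{check} and plays uniformly at random. Otherwise it plays the $t$-th action of its part of the script. From its rewards $r(\tau)$ it computes
\[
\hat R(t)=\max_i\sum_{\tau\le t}\big(K\tau^{1/3}\,\mathbb I[\text{round $\tau$ is a check of action $i$}]-1\big)\,r(\tau).
\]
The first time that $\hat R(t)>\epsilon t+\phi(t)$, it abandons the script. From then on it runs a $0$-HC algorithm in the rounds without checks. Here $\phi(t)=o(t)$ is a deterministic function chosen below. If $K$ identifies no part of the script, the algorithm switches at once.

Almost surely, the checks have density zero. Both players check simultaneously with probability $t^{-2/3}$, which is not summable, so exploration is guaranteed. Against any adversary, each sum in $\hat R(t)$ differs from the true regret against $i$ by a martingale whose $\tau$-th increment has variance at most $K\tau^{1/3}$. This difference is $o(t)$ almost surely. The algorithm is therefore $\epsilon$-HC, whether it switches or not.

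Now run the search with switching disabled. Almost surely, this run is a variant of the rescaled script. The maximum of $(\hat R(t)/t-\epsilon)^+$ over all nodes and players therefore tends to $0$ almost surely. By Egorov's theorem, it does so uniformly on an event of probability at least $1-\delta$. Let $\phi(t)/t$ be its supremum on this event. Then no copy of the algorithm switches on this event, and the claim follows.
\end{proof}

\subsection{Details of the counterexample}\label{app:gadget}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
For $d=0$, take a leaf with payoff $0$. For the step from $d$ to $d+1$, let $\rho\in(0,1)$ and let $H$ be the game for depth $d$ and a small precision $\kappa$. Write $e=e_d$ and $f=e+\rho$. For SM-MCTS-A, write $a=f_{d-1}$.

Constants in $O(\cdot)$ depend only on $d$, and all estimates are for large times. We will obtain average regrets of at most $\rho+O(\kappa)$ and precision $O(1-\rho+\kappa)$. It then suffices to take $\rho$ close to $1$ and $\kappa$ much smaller than $1-\rho$.

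\medskip\noindent\textbf{Step 1: The game.}
The root matrix has the following square blocks along its diagonal.
\begin{itemize}
\item One $1\times1$ block containing a leaf with payoff $0$.
\item For each sign, an $N\times N$ \emph{long block}. It has leaves with payoff $\pm f$ on its diagonal and copies of $H\pm2f$ elsewhere.
\item Only for SM-MCTS-A, and for each sign, $Q$ \emph{short blocks} and one \emph{final block}, all $1\times1$. A short block contains a copy of $H\pm(f-a)$. The final block contains a leaf with payoff $\mp1/\kappa$.
\end{itemize}
All \emph{outside entries}, those in no block, are copies of $H$. The row and the column of the first block show that the value of the game is $0$.

Let $M\ge1/\kappa$ bound the absolute values of all payoffs, and let $\Lambda$ be a regularity constant for $H$. Neither depends on $N$ or $Q$. Put $\beta=\kappa/(\Lambda M)$ and choose integers $N$, $L$ and $Q$ such that
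\[
N\ge M/\kappa,\qquad L\ge2\Lambda^2,\qquad 4\Lambda M(1+\log L)/L\le\kappa,\qquad(1+\beta/2)^Q\ge L.
\]
Finally, choose $\theta$ from Section~\ref{sec:set} so small that setting takes at most $\kappa t/M$ of the first $t$ steps. These steps contribute $O(\kappa t)$ to every sum below.

\medskip\noindent\textbf{Step 2: The cycle.}
To \emph{open} a block means to set the outside entries in its columns to $(a_-)$ and those in its rows to $(a_+)$. While play then stays in the block, any row outside it would yield $-e+O(\kappa)$ per step. Any column outside it would yield $e+O(\kappa)$.

A cycle consists of one long phase for each sign and, for SM-MCTS-A, one short phase for each sign. Every block except the first is opened once per cycle, so every outside entry is set once or twice. Each phase will multiply the time by at least $L$ and by at most a constant. Thus the conditions of Section~\ref{sec:set} hold, and anything that happens once per cycle happens regularly.

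We will show that, for a phase starting at $t_0$, every $t$ in the phase and every fixed action,
\begin{equation}\label{eq:phase}
\text{the regret accumulated in }(t_0,t]\text{ is at most }\rho(t-t_0)+O(\kappa t).
\end{equation}
The end times of the phases grow at least geometrically. So \eqref{eq:phase} bounds the average regrets by $\rho+O(\kappa)$. We describe the phases with sign $+$. The others arise by exchanging the players and the signs.

\medskip\noindent\textbf{Step 3: The long phase.}
Open the long block and set its off-diagonal entries to $(a_-)$. They now report $2f-e+O(\kappa)=f+\rho+O(\kappa)$. Play the diagonal in rotation until time $Lt_0$. Then set the off-diagonal entries to $(b_+)$.

The reports received on the diagonal equal $f$. Up to $O(\kappa)$, player 1 could gain at most $\rho$ per step inside the block and nothing outside it. Player 2 could gain nothing inside the block and $f-e=\rho$ outside it. This proves \eqref{eq:phase}.

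At the end of the phase, the product of the empirical strategies puts weight $1-O(\kappa/M)$ on the off-diagonal entries of the block. Hence
\[
u=2f+E_d+O(\kappa),\qquad \bar x=f+O(\kappa).
\]
The first equality gives $(b_+)$ for depth $d+1$. For SM-MCTS-M, the second gives $(a_+)$, and Lemma~\ref{lem:real}(i) completes the proof.

For SM-MCTS-L and the exact backup, we have $e=0$ and $f=\rho$. In every variant, all copies of $H$ eventually report their values up to $\kappa$, whatever their visit counts. So the regret estimates hold in every variant, and the script is admissible. This completes the proof for the exact backup. For SM-MCTS-L, in every variant $\bar x$ comes within $O(\kappa)$ of both $\rho$ and $-\rho$ infinitely often. The reports $y$ converge by Lemma~\ref{lem:lazy}, and $|y-\bar x|\le1$. Therefore $|\lim y|\le1-\rho+O(\kappa)$, as required.

\medskip\noindent\textbf{Step 4: The short phase, first part.}
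From now on we consider SM-MCTS-A. For $k=1,\dots,Q$, open the $k$-th short block, and let $\tau_k$ be the current time. Play its entry until its visit count reaches the first $n_k\ge\beta\tau_k$ at which $(c_+)$ holds. Let $n_k'$ be the corresponding later time from $(c_+)$. Step~5 will advance the entry to $n'_k$.

We have $n_k\le2\Lambda\beta\tau_k$ and $n_k'\le2n_k$. The time has grown by a factor of at least $L$ since the previous cycle opened this block. So the entry starts with at most
\[
4\Lambda\beta\tau_k/L\le(\kappa/M)\,n_k
\]
visits. It is therefore played between $\beta\tau_k/2$ and $2\kappa\tau_k/M$ times, and it has positive lower density. By $(c_+)$, the sum of its reports in these steps and the sum of its returns are both $n_k(f+O(\kappa))$.

Let $t_1\ge Lt_0$ be the time at which the last short block is finished. Then $\sum_kn_k=(1+O(\kappa))t_1$. A single block, finished or not, contributes only $O(\kappa t)$ to any sum. Hence, for $t_0\le t\le t_1$,
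\[
\sum_{t_0<\tau\le t}x(\tau)=f(t-t_0)+O(\kappa t),\qquad\sum_{t_0<\tau\le t}s(\tau)=f(t-t_0)+O(\kappa t).
\]
A fixed action belongs to at most one short block. So the regrets accumulated in $(t_0,t]$ are
\begin{equation}\label{eq:credit}
-(e+f)(t-t_0)+O(\kappa t)\ \text{ for player 1},\qquad\rho(t-t_0)+O(\kappa t)\ \text{ for player 2}.
\end{equation}
Moreover, $y(t)=\bar s(t)=f+O(\kappa)+O(Mt_0/t)$ on $[t_0,t_1]$. Averaging over $t\le t_1$ and using the choice of $L$, we obtain
\begin{equation}\label{eq:high}
y(t_1)=f+O(\kappa),\qquad\bar y(t_1)=f+O(\kappa).
\end{equation}

\medskip\noindent\textbf{Step 5: The short phase, second part.}
For each $k$, play the entry of the $k$-th short block until its visit count is $n_k'$, without opening the block again. Then open the final block and play its leaf $\lceil2f\kappa t_1\rceil$ times. The phase ends at a time $t_2=(1+O(\kappa))t_1$.

Apart from the final leaf, all entries in the rows and columns of these blocks are copies of $H$ shifted by $O(1)$. By Proposition~\ref{prop:fib}, their reports are $O(1)$, independently of $\kappa$. They therefore contribute $O(\kappa t_1)$ to the regrets. The final leaf pays $-2ft_1+O(\kappa t_1)$ in total. It does not increase the regret of player 2, and it increases that of player 1 by at most $2ft_1+O(\kappa t_1)$. By \eqref{eq:credit} and $t_0\le\kappa t_1$, the regret of player 1 in this phase stays below
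\[
-(e+f)t_1+2ft_1+O(\kappa t_1)=\rho(t_1-t_0)+O(\kappa t_1).
\]
This proves \eqref{eq:phase}, and the script is admissible by Lemma~\ref{lem:real}(i).

It remains to compute the returns. Between $n_k$ and $n_k'$, the mean return of the $k$-th entry falls from $f+O(\kappa)$ to $f-a-e+O(\kappa)$. Its returns in these steps thus sum to $-(a+e)n_k+O(\kappa n_k)$. Summing over $k$ and adding the final leaf gives
\[
y(t_2)=f-(a+e)-2f+O(\kappa)=-(f+a+e)+O(\kappa).
\]
For $\rho=1$ we would have $f=f_d$ and $f+a+e=2f_d+f_{d-1}-1=e_{d+1}$. Together with \eqref{eq:high}, this proves $(c_+)$ for depth $d+1$ with $n=t_1$, $n'=t_2$ and precision $O(1-\rho+\kappa)$. It also proves $(a_-)$ at time $t_2$. The phases with the opposite sign give $(b_-)$, $(c_-)$ and $(a_+)$.
\end{proof}

\end{document}
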